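\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{standing}{Standing Assumption}
\newtheorem*{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Superrigid minimal actions]
{Cocycle superrigidity of free minimal actions\\
from colouring shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite finitely generated group has one end if and only if
it has a free minimal action on the Cantor set for which every
continuous cocycle, with values in any discrete group,
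is cohomologous to a homomorphism.
The action can be chosen to model all free measure preserving actions
of the group or, if the group is amenable, to be uniquely ergodic.
\end{abstract}

\maketitle

\section{Introduction}
Klaus Schmidt discovered that many $\mathbb{Z}^d$-shifts of finite type,
$d\ge 2$, have no continuous cocycles into discrete groups
apart from those cohomologous to homomorphisms (\cite{sc}).
This property is called {\it continuous cocycle superrigidity}.
It is a topological counterpart of Popa's superrigidity
of Bernoulli actions (\cite{po}).
Xin Li showed how properties of this kind allow one to recover an action
from its transformation groupoid, or equivalently from its
crossed product $C^*$-algebra with the canonical Cartan subalgebra
(\cite{li}).

For full shifts the situation is understood.
By work of Chung and Jiang (\cite{cj}), completed by Cohen (\cite{co}),
the full shift over an infinite finitely generated group
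is superrigid exactly when the group has one end.
Shifts of graph homomorphisms are treated in \cite{cgho}.
The proofs depend on being able to change a configuration
in many ways on a bounded set, and the systems have many proper subsystems.

Much less is known for free minimal actions on the Cantor set,
which are the basic objects of topological orbit equivalence.
Jiang found minimal, topologically free actions of certain wreath products
which are superrigid for continuous orbit equivalence (\cite{ji}).
For $\mathbb{Z}^d$ it had been conjectured that free minimal actions
always have many integer valued cocycles.
Clark and Sadun disproved this with a $\mathbb{Z}^2$-subshift
whose integer valued cocycles are all trivial
(see \cite{cs}, also for the history of the conjectures).
These results leave open which groups have a free minimal action
that is superrigid for all discrete targets.

We answer this for infinite finitely generated groups:
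they are the groups with one end (theorem \ref{t:ends}).
In fact every countably infinite group $\Gamma$ has a free minimal action
on the Cantor set $X$ whose restriction to each finitely generated
one-ended subgroup is superrigid.
One can require in addition that every essentially free
probability measure preserving action of $\Gamma$
is given by an invariant measure on $X$ (theorem \ref{t:univ})
or, for amenable $\Gamma$, that $X$ has only one invariant
probability measure (theorem \ref{t:ue}).
When $\Gamma$ has one end and no nontrivial finite normal subgroup,
the group and the action are determined by the
continuous orbit equivalence class (corollary \ref{c:coe}).
Our actions are inverse limits of shifts of proper colourings
under maps which are not onto. We do not claim that they are expansive.

The paper is arranged as follows.
Section 2 contains the definitions and the elementary properties
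of colouring shifts.
In section 3 we prove that colouring shifts are superrigid, and that
the triviality of cocycles of a given radius
can be detected on finitely many patterns.
In section 4 we use this to carry superrigidity over to
minimal inverse limits.
Section 5 treats groups with more than one end and orbit equivalence.

\section{Cocycles and colouring shifts}
We fix terminology and describe the shifts from which
our actions are assembled.
Background on continuous cocycles can be found in \cite{cj,li,sc}.

\subsection*{Cocycles $($\cite{li,sc}$)$}
Let a group $\Sigma$ act on a nonempty compact space $X$,
and let $\Lambda$ be a discrete group.
A {\bf cocycle} is a continuous map $c\colon \Sigma\times X\to\Lambda$ with
$$
c(gh,x)=c(g,hx)\,c(h,x).
$$
It is {\bf trivial} if there are a continuous map $b\colon X\to\Lambda$
and a homomorphism $\varphi\colon\Sigma\to\Lambda$ such that
$$
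b(gx)\,c(g,x)\,b(x)^{-1}=\varphi(g)
\quad\text{for all } g\in\Sigma,\ x\in X.
$$
Note that $b$ takes finitely many values.
The action is {\bf superrigid} if every cocycle
into every discrete group is trivial.

\begin{remark}\label{r:gen}
For any continuous $b$, the map $(g,x)\mapsto b(gx)c(g,x)b(x)^{-1}$
is a cocycle. If it is independent of $x$ for all $g$ in a generating set,
then it is independent of $x$ for all $g$, and so it is a homomorphism.
Also, a cocycle is the same thing as an action on $X\times\Lambda$
by homeomorphisms of the form $g(x,\lambda)=(gx,c(g,x)\lambda)$.
Hence a cocycle may be prescribed on generators,
provided the defining relations are respected.
\end{remark}

Suppose that $\Sigma$ has a finite symmetric generating set $S$.
We use the Cayley graph with edges $\{g,sg\}$, $s\in S$,
on which right translations act as automorphisms.
The group has {\bf one end} if, for every finite $E\subset\Sigma$,
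the graph $\Sigma\setminus E$ has exactly one infinite component.
That component then contains all but finitely many elements of $\Sigma$.

\subsection*{Colouring shifts}
\begin{standing}
From now on $\Gamma$ is a countably infinite group with a length function
$|\cdot|\colon\Gamma\to\{0,1,2,\dots\}$.
That is, $|\cdot|$ is symmetric and subadditive, it vanishes only at $1$,
and the balls $B_r=\{g\mid |g|\le r\}$ are finite.
Distances refer to the metric $d(g,h)=|gh^{-1}|$,
so the $r$-neighbourhood of $F\subset\Gamma$ is $B_rF$.
\end{standing}

\begin{notation}
For a finite set $A$, the group $\Gamma$ acts on $A^\Gamma$ by
$(gy)(h)=y(hg)$.
Elements of $\Gamma$ are also called {\it sites}.
A {\it subshift} is a nonempty closed invariant subset $Y$ of $A^\Gamma$.
The {\it $r$-pattern} of $y\in Y$ is $y|_{B_r}$, and the $r$-patterns of $Y$
are those of its points.
We say that $y$ {\it contains} an $r$-pattern $p$ if $(gy)|_{B_r}=p$
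for some $g\in\Gamma$.
A function on $Y$ has {\it radius $r$} if it depends only on the $r$-pattern.
Two points are {\it homoclinic} if they differ at finitely many sites.
A {\it code} is a continuous $\Gamma$-equivariant map.
\end{notation}

\begin{definition}
For $R\ge 1$ let
$$
C_R=\bigl\{y\colon\Gamma\to\{1,\dots,2|B_R|\}\bigm|
y(g)\ne y(h)\text{ whenever } 0<d(g,h)\le R\bigr\}.
$$
A {\bf colouring shift} is a finite product
$Y=C_{R_1}\times\dots\times C_{R_k}$, and its {\bf range} is $\max_i R_i$.
A {\it partial configuration} of $Y$ is defined in the same way
as a point of $Y$, except that some sites may be left blank.
The conditions are imposed only on pairs of sites which are not blank.
\end{definition}

In $C_R$ we call two distinct sites {\it neighbours} if their distance
is at most $R$. Each site has $|B_R|-1$ neighbours, so
at least two colours are unused by its neighbours.
No point of $C_R$ is fixed by an element of $B_R\setminus\{1\}$.
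The next two lemmas are standard greedy arguments.

\begin{lemma}\label{l:moves}
Let $Y$ be a colouring shift of range $R$.
\begin{itemize}
\item[(1)]
If sets $F_i\subset\Gamma$ are at mutual distance greater than $R$
and $y_i\in Y$, then some $y\in Y$ agrees with $y_i$ on $F_i$ for every $i$.
In particular $Y$ is nonempty and every homoclinic class is dense.
\item[(2)]
If $x,y\in Y$ agree outside a finite set $F$, then there are
$x=x_0,x_1,\dots,x_m=y$ in $Y$ such that consecutive terms
differ at a single site, which lies in $F$.
\end{itemize}
\end{lemma}
\begin{proof}
The factors of $Y$ can be handled one at a time, so let $Y=C_R$.

\noindent
(1). The prescribed colours form a partial configuration.
List the blank sites, and give each in turn a colour
unused by its neighbours.

\noindent
(2). Choose $v$ with $x(v)\ne y(v)$.
If a neighbour $w$ of $v$ has $x(w)=y(v)$, then $x(w)\ne y(w)$.
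Change the colour of each such $w$, one at a time, to a colour which is
different from $y(v)$ and unused by the neighbours of $w$.
Then change the colour of $v$ to $y(v)$.
Only sites where $x$ and $y$ differ have been altered,
and the set of such sites has become smaller.
Now use induction.
\end{proof}

\begin{lemma}\label{l:code}
Let $Y$ be a colouring shift of range $R$, and let $Z$ be a compact
$\Gamma$-space with a code $u\colon Z\to C_\ell$, where $\ell\ge R$.
\begin{itemize}
\item[(1)]
There is a code $M\colon Z\to\{0,1\}^\Gamma$ such that each $M(z)$,
viewed as a subset of $\Gamma$, is nonempty and has its points
more than $\ell$ apart.
\item[(2)]
Every code from $Z$ to the space of partial configurations of $Y$
can be completed to a code $Z\to Y$ by filling in the blanks.
\end{itemize}
\end{lemma}
\begin{proof}
For $j=1,\dots,2|B_\ell|$ in turn, treat simultaneously
all sites $g$ with $u(z)(g)=j$. These sites are more than $\ell$ apart.
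For (1), add $g$ to $M(z)$ if no site added earlier is within
distance $\ell$ of it.
For (2), if $g$ is blank, give it in each factor the least colour
unused by its neighbours.
There are finitely many steps, and each is continuous and equivariant.
\end{proof}

\section{Cocycles over colouring shifts}
Throughout this section $Y$ is a colouring shift of range $R$,
and $\Sigma\le\Gamma$ is a subgroup with one end,
generated by a finite symmetric set $S$.

\subsection*{Homoclinic pairs $($\cite{cj,co,sc}$)$}
The first proposition follows the method of Schmidt,
in the form given to it by Chung--Jiang and Cohen:
one compares the values of a cocycle at two homoclinic points.

\begin{proposition}\label{p:shift}
The action of $\Sigma$ on $Y$ is superrigid.
\end{proposition}
\begin{proof}
Let $c\colon\Sigma\times Y\to\Lambda$ be a cocycle, and choose $r$ so that
$c(s,\cdot)$ has radius $r$ for all $s\in S$.
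Suppose that $x,y\in Y$ agree outside a finite set $F$.
If $g\in\Sigma\setminus B_rF$, then $gx$ and $gy$ have the same $r$-pattern.
Hence $c(s,gx)=c(s,gy)$ and
$$
c(sg,x)^{-1}c(sg,y)=c(g,x)^{-1}c(g,y)\quad\text{for } s\in S.
$$
So $g\mapsto c(g,x)^{-1}c(g,y)$ is constant on each component of
$\Sigma\setminus B_rF$.
Let $\Delta(x,y)$ be its value on the infinite component.
This is its value for all but finitely many $g$, and therefore
\begin{align}
\Delta(x,y)\Delta(y,z)&=\Delta(x,z),\label{e:1}\\
\Delta(gx,gy)&=c(g,x)\Delta(x,y)c(g,y)^{-1}\label{e:2}
\end{align}
for mutually homoclinic $x,y,z$ and $g\in\Sigma$.

\smallskip
\noindent{\it Distant changes}.
We claim that there is $\rho$ such that $\Delta(x,y)=1$
whenever $x$ and $y$ are homoclinic and have the same $\rho$-pattern.
Let $E\subset\Sigma$ be the finite complement of the infinite component of
$\Sigma\setminus B_{2r}$, and choose $\rho$ with $B_rE^{-1}\subset B_\rho$.
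By lemma \ref{l:moves}(2) and \eqref{e:1}, we may assume that
$x$ and $y$ differ only at one site $v\notin B_\rho$.
It is enough to show that $1$ lies in the infinite component of
$\Sigma\setminus B_rv$.
This is clear if $B_rv$ misses $\Sigma$.
Otherwise take $k\in\Sigma\cap B_rv$.
Then $v\in B_rk$, so $k^{-1}\notin E$ and $B_rv\subset B_{2r}k$.
Thus $(\Sigma\setminus E)k$ is an infinite connected set which
contains $1$ and misses $B_rv$. The claim follows.

\smallskip
\noindent{\it The transfer function}.
Fix $x_0\in Y$, and let $D$ be its homoclinic class, which is dense.
By the claim and \eqref{e:1}, the function $x\mapsto\Delta(x_0,x)$ on $D$
depends only on the $\rho$-pattern.
It extends to a function $b\colon Y\to\Lambda$ of radius $\rho$.
We show that
\begin{equation}\label{e:3}
\Delta(x,y)=b(x)^{-1}b(y)
\end{equation}
for every homoclinic pair. For pairs in $D$ this is \eqref{e:1}.
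In general let $x,y$ agree outside the finite set $F$,
and fix $g$ in the infinite component of $\Sigma\setminus B_rF$.
Choose $t\ge\rho$ such that $B_RF\subset B_t$ and $c(g,\cdot)$ has radius $t$.
Take $x'\in D$ with the same $t$-pattern as $x$,
and let $y'$ equal $y$ on $F$ and $x'$ elsewhere.
Then $y'$ has the same $t$-pattern as $y$.
It lies in $Y$, and hence in $D$, because every condition involving
a site of $F$ involves only sites of $B_t$. Therefore
$$
\Delta(x,y)=c(g,x)^{-1}c(g,y)=c(g,x')^{-1}c(g,y')
=\Delta(x',y')=b(x)^{-1}b(y).
$$

Substituting \eqref{e:3} in \eqref{e:2} gives
$$
b(gx)c(g,x)b(x)^{-1}=b(gy)c(g,y)b(y)^{-1}
$$
for homoclinic $x,y$.
So for each $g$ the left side is a continuous function of $x$
which is constant on $D$, and hence on $Y$.
\end{proof}

\subsection*{Subshifts with many patterns}
A cocycle over a subshift of $Y$ need not extend to $Y$.
If $\Sigma$ is not finitely presented, there are even infinitely many
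relations which an extension would have to satisfy.
We avoid the extension problem by applying proposition \ref{p:shift}
to a universal target group.

\begin{proposition}\label{p:finite}
For every $r$ there is $r'\ge r$ with the following property.
Suppose that $Y'\subset Y$ is a subshift with the same $r'$-patterns as $Y$,
and that $c\colon\Sigma\times Y'\to\Lambda$ is a cocycle into
a discrete group such that $c(s,\cdot)$ has radius $r$ for all $s\in S$.
Then $c$ is trivial.
\end{proposition}
\begin{proof}
Let $\mathbb{F}$ be the free group on the symbols $[s,p]$, where $s\in S$
and $p$ is an $r$-pattern of $Y$.
For a word $w=s_m\cdots s_1$ in $S$ and $y\in Y$, put
$$
[w,y]=\bigl[s_m,(s_{m-1}\cdots s_1y)|_{B_r}\bigr]\cdots
\bigl[s_2,(s_1y)|_{B_r}\bigr]\bigl[s_1,y|_{B_r}\bigr]\in\mathbb{F}.
$$
Then $[w'w,y]=[w',wy][w,y]$.
Let $N$ be the normal subgroup generated by all $[w,y]$
such that $y\in Y$ and $w$ represents $1$ in $\Sigma$.
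The coset $[w,y]N$ depends only on $y$ and on the element of $\Sigma$
represented by $w$, and it defines a cocycle
$\Sigma\times Y\to\mathbb{F}/N$.
This cocycle is trivial by proposition \ref{p:shift}.
Lifting values to $\mathbb{F}$, we obtain a continuous map
$b\colon Y\to\mathbb{F}$ and elements $f_s\in\mathbb{F}$ such that
\begin{equation}\label{e:4}
b(sy)\,\bigl[s,y|_{B_r}\bigr]\,b(y)^{-1}f_s^{-1}\in N
\quad\text{for all } s\in S,\ y\in Y.
\end{equation}
Only finitely many elements of $\mathbb{F}$ occur in \eqref{e:4}.
So they lie in the normal subgroup generated by finitely many
of the defining elements of $N$, say $[w_1,y_1],\dots,[w_k,y_k]$.
Choose $r'\ge r$ so that each function $y\mapsto[w_i,y]$ has radius $r'$.

Now let $Y'$ and $c$ be as in the statement.
Every $r$-pattern of $Y$ occurs in $Y'$, so there is a homomorphism
$\theta\colon\mathbb{F}\to\Lambda$ with
$\theta[s,y|_{B_r}]=c(s,y)$ for $y\in Y'$.
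Choose $y_i'\in Y'$ with the same $r'$-pattern as $y_i$. Then
$$
\theta[w_i,y_i]=\theta[w_i,y_i']=c(1,y_i')=1.
$$
Hence $\theta$ kills the elements \eqref{e:4}, that is,
$$
\theta(b(sy))\,c(s,y)\,\theta(b(y))^{-1}=\theta(f_s)
\quad\text{for all } s\in S,\ y\in Y'.
$$
By remark \ref{r:gen}, $c$ is trivial.
\end{proof}

\section{Minimal actions from colouring shifts}
We come to the problem described in the introduction.

\begin{question}
Which infinite finitely generated groups have a superrigid
free minimal action on the Cantor set?
\end{question}

\subsection*{Saturated towers}
List the finitely generated one-ended subgroups of $\Gamma$ as
$\Sigma_1,\Sigma_2,\dots$, each with a finite symmetric generating set.
The list may be finite or empty.
Consider a sequence of colouring shifts and codes
$$
Y_1\overset{\pi_1}{\longleftarrow}Y_2\overset{\pi_2}{\longleftarrow}
Y_3\overset{\pi_3}{\longleftarrow}\cdots,
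$$
and write $\pi_{k,n}\colon Y_n\to Y_k$, $k\le n$, for the compositions.
Define two integers for each $n$.
\begin{enumerate}
\item[(a)]
$s_n$ is the least integer $s\ge n$ such that, for all $k\le n$,
the $n$-pattern of $\pi_{k,n}(y)$ is determined by
the $s$-pattern of $y\in Y_n$.
\item[(b)]
$r_n$ is the least integer $r'\ge s_n$ which has the property of
proposition \ref{p:finite} for $Y=Y_n$, $r=s_n$ and
every $\Sigma_i$ with $i\le n$.
\end{enumerate}
These numbers depend only on $Y_1,\dots,Y_n$ and $\pi_1,\dots,\pi_{n-1}$.

\begin{definition}
The sequence is a {\bf saturated tower} if, for every $n$,
the range of $Y_n$ is at least $n$ and every point of $\pi_n(Y_{n+1})$
contains all $r_n$-patterns of $Y_n$.
\end{definition}

\begin{proposition}\label{p:tower}
Let $X$ be the inverse limit of a saturated tower. Then
\begin{itemize}
\item[(1)] $X$ is a Cantor set on which $\Gamma$ acts freely and minimally, and
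\item[(2)] every finitely generated one-ended subgroup of $\Gamma$
acts superrigidly on $X$.
\end{itemize}
\end{proposition}
\begin{proof}
The space $X$ is nonempty, compact, metrizable and zero-dimensional.
Let $p_n\colon X\to Y_n$ be the projections.
A locally constant function on $X$ depends on finitely many sites
of finitely many coordinates.
By (a), for all large $n$ it is a function of the $s_n$-pattern of $p_n(x)$.

\noindent
(1). An element $g\ne1$ fixes no point of $Y_n$ when $n\ge|g|$,
so the action is free.
Let $U\subset X$ be clopen, $x'\in U$ and $x\in X$.
Take $n$ such that the indicator function of $U$ depends only on
the $s_n$-pattern of the $n$th coordinate.
Since $p_n(x)\in\pi_n(Y_{n+1})$, there is $g$ such that
$p_n(gx)$ and $p_n(x')$ have the same $r_n$-pattern.
Then $gx\in U$, and the action is minimal.
An infinite compact minimal system has no isolated points,
so $X$ is a Cantor set.

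\noindent
(2). Let $c\colon\Sigma_i\times X\to\Lambda$ be a cocycle.
Take $n\ge i$ such that, for each generator $s$ of $\Sigma_i$,
the value $c(s,x)$ depends only on the $s_n$-pattern of $p_n(x)$.
By the cocycle identity, $c(g,x)=c'(g,p_n(x))$ for a cocycle $c'$ over
the subshift $Y'=p_n(X)$, and each $c'(s,\cdot)$ has radius $s_n$.
As $Y'\subset\pi_n(Y_{n+1})$, it has the same $r_n$-patterns as $Y_n$.
So $c'$ is trivial by (b), and hence so is $c$.
\end{proof}

\subsection*{Models of measure preserving actions}
To build a tower we write a copy of all the required patterns
around each point of a sparse set.
This is a familiar way of forcing minimality.
Related constructions were used by Hjorth and Molberg for free actions
(\cite{hm}), by Weiss for minimal models of free measure preserving actions
(\cite{we}), and by Elek for free minimal actions with
an invariant measure (\cite{el}).

\begin{lemma}\label{l:plant}
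Let $Y$ be a colouring shift, $r\ge0$ and $\epsilon>0$.
For every sufficiently large $\ell$ there is a code
$\pi\colon Y\times C_\ell\to Y$ such that
\begin{itemize}
\item[(1)] every point of the image of $\pi$ contains all $r$-patterns of $Y$, and
\item[(2)] the set of $(y,u)$ for which $\pi(y,u)$ and $y$ have different
$r$-patterns has measure at most $\epsilon$ for every invariant
probability measure on $Y\times C_\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R$ be the range of $Y$.
By lemma \ref{l:moves}(1) there is $y_*\in Y$ containing all $r$-patterns.
Choose $t$ such that every point with the same $t$-pattern as $y_*$
contains them as well.
Let $\ell\ge 2t+R$, and let $M(u)$, $u\in C_\ell$,
be as in lemma \ref{l:code}(1).

Given $(y,u)$, put the symbol $y_*(h)$ at the site $hm$
for $h\in B_t$ and $m\in M(u)$.
Keep the symbols of $y$ outside $B_{t+R}M(u)$,
and leave the other sites blank.
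The sets $B_tm$ and the complement of $B_{t+R}M(u)$ are at mutual distance
greater than $R$, so this is a partial configuration.
It depends continuously and equivariantly on $(y,u)$.
Lemma \ref{l:code}(2) completes it to a code $\pi$,
and (1) holds because $M(u)$ is nonempty.

The $r$-patterns of $\pi(y,u)$ and $y$ agree unless $M(u)$ meets $B_{r+t+R}$.
For an invariant measure the events $\{g\in M(u)\}$ all have
the same probability, and those with $g\in B_{\lfloor\ell/2\rfloor}$
are disjoint. So the measure in (2) is at most
$|B_{r+t+R}|/|B_{\lfloor\ell/2\rfloor}|$,
which tends to $0$ as $\ell\to\infty$.
\end{proof}

\begin{lemma}[{\cite[4.6]{kst}}]\label{l:kst}
A Borel graph on a standard Borel space with all degrees at most $k$
has a Borel proper colouring with $k+1$ colours.
\end{lemma}

\begin{theorem}\label{t:univ}
Every countably infinite group $\Gamma$ has a free minimal action
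on the Cantor set $X$ such that
\begin{itemize}
\item[(1)] every finitely generated one-ended subgroup of $\Gamma$
acts superrigidly, and
\item[(2)] every essentially free measure preserving action of $\Gamma$
on a standard probability space is isomorphic to the action on $(X,\mu)$
for some invariant probability measure $\mu$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $R_1=1$ and $Y_1=C_1$.
Given the tower up to $Y_n$, apply lemma \ref{l:plant} with
$Y=Y_n$, $r=r_n$, $\epsilon=2^{-n}$ and some $\ell=R_{n+1}\ge n+1$.
This defines $Y_{n+1}=Y_n\times C_{R_{n+1}}$ and $\pi_n$.
The tower is saturated, and by proposition \ref{p:tower}
only (2) remains to be proved for its inverse limit $X$.

Let $\Gamma$ act on $(W,\nu)$ as in (2).
After removing a null set we may assume that the action is free and Borel.
Choose Borel sets $E_1,E_2,\dots$ which separate the points of $W$.
By lemma \ref{l:kst} there are Borel maps
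$\gamma_n\colon W\to\{1,\dots,|B_{R_n}|\}$ with
$\gamma_n(gw)\ne\gamma_n(w)$ for $g\in B_{R_n}\setminus\{1\}$. The formula
$$
\kappa_n(w)(g)=\gamma_n(gw)+|B_{R_n}|\cdot 1_{E_n}(gw)
$$
defines equivariant Borel maps $\kappa_n\colon W\to C_{R_n}$,
which together separate points.
Let $\psi_n=(\kappa_1,\dots,\kappa_n)\colon W\to Y_n$.

Apply lemma \ref{l:plant}(2) to the image of $\nu$ under $\psi_{n+1}$,
and then use the Borel--Cantelli lemma.
For almost every $w$ there is $n(w)$ such that
$\pi_n\psi_{n+1}(w)$ and $\psi_n(w)$ have the same $r_n$-pattern
for all $n\ge n(w)$. By (a),
\begin{equation}\label{e:5}
\pi_{k,n+1}\psi_{n+1}(w)|_{B_n}=\pi_{k,n}\psi_n(w)|_{B_n}
\quad\text{for } n\ge\max\{k,n(w)\}.
\end{equation}
So the limits $x_k=\lim_n\pi_{k,n}\psi_n(w)$ exist, and $\pi_k(x_{k+1})=x_k$.
Thus $\psi(w)=(x_1,x_2,\dots)$ defines an equivariant Borel map
from an invariant conull subset of $W$ to $X$.

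By \eqref{e:5}, $x_k$ and $\psi_k(w)$ have the same $k$-pattern
when $k\ge n(w)$.
Hence, for each $j$, the $C_{R_j}$-component of $x_k$ converges to
$\kappa_j(w)$ as $k\to\infty$.
It follows that $\psi$ is injective on a conull set,
and so it is an isomorphism onto $(X,\psi_*\nu)$.
\end{proof}

Taking a Bernoulli action in (2), we see in particular that
$X$ has an invariant probability measure.

\subsection*{Uniquely ergodic actions}
A nonempty finite set $T\subset\Gamma$ is {\it $(K,\delta)$-invariant} if
$Kt\subset T$ for at least $(1-\delta)|T|$ elements $t\in T$.
For amenable groups we can prescribe the symbols on most of $\Gamma$,
using the following tiling theorem.

\begin{theorem}[{\cite{dh}, see also \cite[\S3]{ks}}]\label{t:castle}
Suppose that $\Gamma$ is amenable and acts freely on a compact metrizable
zero-dimensional space $Z$.
For every finite $K\subset\Gamma$ and $\delta>0$ there are finitely many
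clopen sets $V_i\subset Z$ and $(K,\delta)$-invariant sets $T_i$ such that
the sets $tV_i$, $t\in T_i$, are pairwise disjoint and their union has measure
at least $1-\delta$ for every invariant probability measure.
\end{theorem}

\begin{theorem}\label{t:ue}
Every countably infinite amenable group $\Gamma$ has a free, minimal,
uniquely ergodic action on the Cantor set for which every finitely generated
one-ended subgroup acts superrigidly.
\end{theorem}
\begin{proof}
Start with $Y_1=C_1$, and suppose that the tower is given up to $Y_n$.
Let $R$ be the range of $Y_n$ and $r=r_n$.
By lemma \ref{l:plant}(1), $Y_n$ has a subshift in which every point
contains all $r$-patterns of $Y_n$.
An ergodic invariant probability measure $\nu_n$ on that subshift
gives positive measure to every $r$-pattern.
Choose $0<\epsilon<1/n$ so that all these measures exceed $2\epsilon$.

By the mean ergodic theorem there are a finite set $K\supset B_{R+r}$
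and $0<\delta\le\epsilon$ with the following property.
For every $(K,\delta)$-invariant $T$ there is $y_T\in Y_n$ such that,
for every set $P$ of $r$-patterns,
\begin{equation}\label{e:6}
\left|\frac{\#\{t\in T\mid (ty_T)|_{B_r}\in P\}}{|T|}-\nu_n(P)\right|
\le\epsilon.
\end{equation}
Here we identify $P$ with the corresponding clopen subset of $Y_n$.

Apply theorem \ref{t:castle} to the free action on $Z=\prod_{\ell\ge1}C_\ell$.
For $z\in Z$, the sets $T_im$ with $mz\in V_i$ are pairwise disjoint.
In each of them put the symbol $y_{T_i}(t)$ at the site $tm$
whenever $B_Rt\subset T_i$, and leave all other sites blank.
Sites which are filled in different sets $T_im$ are more than $R$ apart.
So lemma \ref{l:code}(2) gives a code $\pi\colon Z\to Y_n$ such that
$$
\pi(tz)|_{B_r}=(ty_{T_i})|_{B_r}
\quad\text{if } z\in V_i \text{ and } Kt\subset T_i.
$$
This applies to all but at most $\epsilon|T_i|$ elements of $T_i$.
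By \eqref{e:6}, $\pi(z)$ contains every $r$-pattern when $z\in V_i$.
The same then holds for all $z\in Z$: the orbit closure of $z$ carries
an invariant measure, so the orbit meets some $V_i$.
Moreover, for every invariant probability measure $\mu$ on $Z$,
\begin{equation}\label{e:7}
|\mu(\pi^{-1}P)-\nu_n(P)|\le3\epsilon<3/n.
\end{equation}

The symbol $\pi(z)(1)$ depends on finitely many coordinates of $z$.
Hence $\pi$ factors through a code $\pi_n$ on
$Y_{n+1}=C_1\times\dots\times C_\ell$ for some $\ell\ge n+1$.
Invariant measures on $Y_{n+1}$ lift to $Z$ by amenability,
so they satisfy \eqref{e:7} with $\pi_n$ in place of $\pi$.

We obtain a saturated tower, and proposition \ref{p:tower}
applies to its inverse limit $X$.
For all large $n$, a given clopen set $U\subset X$ has the form $p_n^{-1}P$
for a set $P$ of $r_n$-patterns.
By \eqref{e:7}, two invariant probability measures on $X$ differ on $U$
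by at most $6/n$. So they are equal.
\end{proof}

\section{Ends and orbit equivalence}
We show that one end is necessary, and then apply superrigidity
to orbit cocycles.

\subsection*{Groups with more than one end}

\begin{theorem}[{\cite{st}}]\label{t:st}
A finitely generated group with more than one end is either
an HNN extension $\langle A,t\mid tkt^{-1}=\alpha(k),\ k\in C\rangle$
over a finite subgroup $C\le A$, or an amalgamated product $A_1*_CA_2$
with $C$ finite and $C\ne A_1,A_2$.
\end{theorem}

\begin{proposition}\label{p:ends}
If $\Gamma$ is finitely generated and has more than one end,
then no free action of $\Gamma$ on the Cantor set $X$ is superrigid.
\end{proposition}
\begin{proof}
We treat the two cases of theorem \ref{t:st},
defining cocycles as in remark \ref{r:gen}.

\smallskip
\noindent{\it HNN extensions}.
Let $\nu$ be a $t$-invariant probability measure on $X$.
It has no atoms, since $t$ has infinite order and the action is free.
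A small $C$-invariant clopen neighbourhood $U$ of the $C$-orbit
of a point in the support of $\nu$ satisfies $0<\nu(U)<1$.
Define a cocycle into $\mathbb{Z}$ by $c(a,x)=0$ for $a\in A$
and $c(t,x)=1_U(x)$.
The relations $tk=\alpha(k)t$ are respected because $U$ is $C$-invariant.
If $c$ were trivial, we would have $b(tx)+1_U(x)-b(x)=\varphi(t)$.
Integration gives $\nu(U)=\varphi(t)\in\mathbb{Z}$, a contradiction.

\smallskip
\noindent{\it Amalgamated products}.
Choose $a_i\in A_i\setminus C$ for $i=1,2$.
By freeness $x$ and $a_ix$ always have different images in the
compact zero-dimensional space $X/C$.
So $X$ has a finite partition into $C$-invariant clopen sets
such that $x$ and $a_ix$ never lie in the same piece.
Let $\Lambda$ be the free group on the set of pieces,
and let $u(x)\in\Lambda$ be the piece containing $x$. Put
$$
c(a,x)=1\ \text{ for } a\in A_1,\qquad
c(a,x)=u(ax)u(x)^{-1}\ \text{ for } a\in A_2.
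$$
The two formulas agree on $C$, so they define a cocycle of $\Gamma$.
For $g=a_2a_1$ we have
$$
c(g^n,x)=u(g^nx)\,u(a_1g^{n-1}x)^{-1}\,u(g^{n-1}x)\cdots
u(gx)\,u(a_1x)^{-1}.
$$
Adjacent letters are different, so this word is reduced and has length $2n$.
In particular $c$ takes infinitely many values.

Suppose that $c$ is cohomologous to a homomorphism $\varphi$.
Since $c$ takes finitely many values on $A_i\times X$,
the group $\varphi(A_i)$ is finite, and hence trivial.
Then $\varphi=1$, and $c(h,x)=b(hx)^{-1}b(x)$ takes finitely many values.
This is a contradiction.
\end{proof}

Theorem \ref{t:univ} and proposition \ref{p:ends} together
answer the question of section 4.

\begin{theorem}\label{t:ends}
An infinite finitely generated group has a superrigid free minimal action
on the Cantor set if and only if it has one end.
\end{theorem}

\subsection*{Continuous orbit equivalence $($\cite{li}$)$}
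Actions of countable groups $\Gamma$ on $X$ and $\Lambda$ on $Z$ are
{\bf continuously orbit equivalent} if there are a homeomorphism
$h\colon X\to Z$ and continuous maps $c\colon\Gamma\times X\to\Lambda$
and $c'\colon\Lambda\times Z\to\Gamma$ such that
$$
h(gx)=c(g,x)h(x)\quad\text{and}\quad
h^{-1}(\lambda z)=c'(\lambda,z)h^{-1}(z).
$$

\begin{theorem}[{\cite[1.2]{li}}]\label{t:li}
For topologically free actions on compact Hausdorff spaces
the following are equivalent.
\begin{itemize}
\item[(1)] The actions are continuously orbit equivalent.
\item[(2)] The transformation groupoids are isomorphic.
\item[(3)] There is an isomorphism
$C(X)\rtimes_r\Gamma\to C(Z)\rtimes_r\Lambda$ taking $C(X)$ onto $C(Z)$.
\end{itemize}
\end{theorem}

Li deduced conjugacy from cocycle rigidity for torsion-free amenable groups
(\cite{li}). In the next proof an invariant measure takes the place
of amenability, as it does in the measurable theory (\cite{po}).

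\begin{corollary}\label{c:coe}
Suppose that $\Gamma$ is finitely generated, has one end,
and has no nontrivial finite normal subgroup.
Let $X$ be as in theorem \ref{t:univ} or theorem \ref{t:ue}.
If a topologically free action of a countable group $\Lambda$ on $Z$
is continuously orbit equivalent to the action of $\Gamma$ on $X$,
then there are an isomorphism $\varphi\colon\Gamma\to\Lambda$
and a homeomorphism $k\colon X\to Z$ with $k(gx)=\varphi(g)k(x)$.
\end{corollary}
\begin{proof}
By theorem \ref{t:li}(2) the action of $\Lambda$ is free.
Hence the map $c$ above is a cocycle, and $c(\cdot,x)$ is injective
for each $x$.
Write $b(gx)c(g,x)b(x)^{-1}=\varphi(g)$ and put $k(x)=b(x)h(x)$.
Then $k$ is continuous and $k(gx)=\varphi(g)k(x)$.
On $\mathrm{Ker}\,\varphi$ the map $c(\cdot,x)$ takes finitely many values.
So $\mathrm{Ker}\,\varphi$ is finite, and hence trivial.

Suppose that $k(x')=\lambda k(x)$.
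Then $h(x')$ and $h(x)$ lie in the same orbit, so $x'=gx$ for some $g$,
and freeness gives $\lambda=\varphi(g)$.
With $\lambda=1$ this shows that $k$ is injective.
It also shows that $\varphi$ is onto if $k$ is.

Let $\mu$ be an invariant probability measure on $X$.
It has full support by minimality.
Each homeomorphism $h^{-1}\lambda h$ agrees with elements of $\Gamma$
on the pieces of a clopen partition, so $h_*\mu$ is $\Lambda$-invariant.
The compact set $k(X)$ is the disjoint union of the sets
$\lambda h(X_\lambda)$, where $X_\lambda=\{x\mid b(x)=\lambda\}$.
Thus it has measure $\sum_\lambda\mu(X_\lambda)=1$, and so $k(X)=Z$.
\end{proof}

\begin{examples}
(1).
For $d\ge2$, theorem \ref{t:ue} gives a free, minimal, uniquely ergodic
$\mathbb{Z}^d$-action on the Cantor set for which every subgroup
of rank at least two acts superrigidly.
By corollary \ref{c:coe}, the pair
$\bigl(C(X)\rtimes\mathbb{Z}^d,\,C(X)\bigr)$ determines the group
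and the action among all topologically free actions of countable groups.
For $d=1$ no free Cantor action is superrigid, by proposition \ref{p:ends}.

(2).
An infinite finitely generated torsion group has one end,
because the groups in theorem \ref{t:st} contain elements of infinite order.
So every such group has a superrigid free minimal Cantor action.
The first Grigorchuk group is amenable and has no nontrivial
finite normal subgroup, so theorem \ref{t:ue} and corollary \ref{c:coe}
both apply to it.
\end{examples}

\begin{thebibliography}{99}

\bibitem{cgho}
N. Chandgotia, S. Gangloff, B. Hellouin de Menibus and P. Oprocha,
\emph{On the cohomology of homshifts}, arXiv:2510.11969.

\bibitem{cj}
N.-P. Chung and Y. Jiang,
\emph{Continuous cocycle superrigidity for shifts and groups with one end},
Math. Ann. \textbf{368} (2017), 1109--1132.

\bibitem{cs}
A. Clark and L. Sadun,
\emph{Small cocycles, fine torus fibrations, and a $\mathbb{Z}^2$ subshift
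with neither}, arXiv:1506.02006.

\bibitem{co}
D. B. Cohen,
\emph{Continuous cocycle superrigidity for the full shift over a finitely
generated torsion group}, arXiv:1706.03743.

\bibitem{dh}
T. Downarowicz and D. Huczek,
\emph{Dynamical quasitilings of amenable groups},
Bull. Pol. Acad. Sci. Math. \textbf{66} (2018), 45--55.

\bibitem{el}
G. Elek,
\emph{Free minimal actions of countable groups with invariant probability
measures}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 1369--1389.

\bibitem{hm}
G. Hjorth and M. Molberg,
\emph{Free continuous actions on zero-dimensional spaces},
Topology Appl. \textbf{153} (2006), 1116--1131.

\bibitem{ji}
Y. Jiang,
\emph{Continuous orbit equivalence rigidity for left-right wreath product
actions}, arXiv:2201.10765.

\bibitem{kst}
A. S. Kechris, S. Solecki and S. Todorcevic,
\emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

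\bibitem{ks}
D. Kerr and G. Szab\'o,
\emph{Almost finiteness and the small boundary property},
Comm. Math. Phys. \textbf{374} (2020), 1--31.

\bibitem{li}
X. Li,
\emph{Continuous orbit equivalence rigidity},
Ergodic Theory Dynam. Systems \textbf{38} (2018), 1543--1563.

\bibitem{po}
S. Popa,
\emph{Cocycle and orbit equivalence superrigidity for malleable actions of
$w$-rigid groups}, Invent. Math. \textbf{170} (2007), 243--295.

\bibitem{sc}
K. Schmidt,
\emph{The cohomology of higher-dimensional shifts of finite type},
Pacific J. Math. \textbf{170} (1995), 237--269.

\bibitem{st}
J. Stallings,
\emph{Group theory and three-dimensional manifolds},
Yale University Press, 1971.

\bibitem{we}
B. Weiss,
\emph{Minimal models for free actions},
Contemp. Math. \textbf{567} (2012), 249--264.

\end{thebibliography}

\end{document}
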